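\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\E}{\mathrm{e}}
\begin{document}
\title{The QCD String at Strong 't Hooft Coupling:\\ Bounds Uniform in the Number of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the $(3+1)$-dimensional $SU(N)$ lattice Hamiltonian with $\lambda=Ne^2>24\sqrt3$, we prove that every excitation energy lies within a factor $(1-1728/\lambda^2)^{\pm1/3}$ of the value given by two-dimensional fields, for all $N$ and all volumes. This gives linear confinement, a mass gap and the energies of the world-sheet $\theta$-vacua. The relative correction to the string tension is shown to be exactly of order $\lambda^{-4}$.
\end{abstract}
Keywords: QCD string, Confinement, Tension, Large $N$, $\theta$-vacuum, Mass gap.

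\section{Introduction}

Iroshnikov \cite{I} argued that for $N\gg Ne^2\gg1$ the $SU(N)$ gauge theory is dominated by two-dimensional fields living on a world sheet. From their instantons he obtained a string with the tension
\begin{equation}\label{k0}
k_0=\frac{e^2}{2a^2}\,C_F,\qquad C_F=\frac{N^2-1}{2N},
\end{equation}
where $a$ is the cut-off length, and $\theta$-vacua that shift the tachyon mass. The four-dimensional fields were dropped without an estimate. The support offered for this step was that (\ref{k0}) is the first term of the Hamiltonian strong-coupling series. In this article we use that Hamiltonian, keep all the fields, and bound their effect uniformly in $N$ and in the volume.

Take a finite cubic box in the three-dimensional lattice of spacing $a$, with free boundary conditions. Each link $l$ carries a matrix $U_l\in SU(N)$, $N\ge2$, and $dU$ is the normalized product Haar measure. The Lie algebra has the scalar product $X\cdot Y=-2\tr XY$. We write $\Delta_l$ for the Laplacian on the link $l$, and $\Delta=\sum_l\Delta_l$. Up to a constant, the Kogut--Susskind Hamiltonian \cite{KS} is
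\begin{equation}\label{H}
H=\frac{e^2}{2a}(-\Delta-W),\qquad W=\frac{4N^2}{\lambda^2}\sum_p w_p,\qquad \lambda=Ne^2,
\end{equation}
where $w_p={\rm Re}\tr U_p$ and $p$ runs over plaquettes. Its normalized ground state $\psi_0$, of energy $E_0$, is unique, smooth, positive and gauge invariant. We compare
$$
\hat H=H-E_0\qquad\text{with}\qquad H_{el}=-\frac{e^2}{2a}\sum_l\Delta_l .
$$
Each term of $H_{el}$ is the Hamiltonian of two-dimensional Yang--Mills theory, with charge $e/a$, on the strip swept out by one link.

As in \cite{I}, there are no internal quark loops. A \emph{sector} is specified by a representation $\pi_x$ at each site. Its states are the vector-valued functions with $\Psi(U^g)=\bigotimes_x\pi_x(g_x)\Psi(U)$, where $U^g_{xy}=g_xU_{xy}g_y^{-1}$. Let $V_q(R)$ be the lowest level of $\hat H$ when the $q$-th antisymmetric representation, $1\le q\le N-1$, and its conjugate are $R$ links apart on a lattice axis. Put
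$$
C_q=\frac{N+1}{2N}\,q(N-q),\qquad k^{(q)}=\frac{e^2}{2a^2}C_q,\qquad k^{(1)}=k_0 .
$$
We shall prove three statements. They hold for every $N\ge2$, every box, and all $q$ and $R$.

\medskip\noindent
{\bf A.} \emph{For $\lambda>24\sqrt3$ there is a unitary operator $\mathcal U$, commuting with gauge transformations, such that in the sense of quadratic forms}
\begin{equation}\label{A}
\kappa\,H_{el}\le\mathcal U^\dagger\hat H\,\mathcal U\le\kappa^{-1}H_{el},\qquad
\kappa=\Bigl(1-\frac{1728}{\lambda^2}\Bigr)^{1/3}.
\end{equation}

\noindent
{\bf B.} \emph{For $\lambda>48$,}
\begin{equation}\label{B}
\eta\le\frac{V_q(R)}{k^{(q)}aR}\le1,\qquad \eta=\frac1{K+K^{-1}-1}=1-\frac{1152^2}{\lambda^4}+O(\lambda^{-6}),
\end{equation}
\emph{where $K=\bigl(2\sqrt{1-1728/\lambda^2}-1\bigr)^{2/3}$.}

\medskip\noindent
{\bf C.} \emph{The order $\lambda^{-4}$ is optimal: for $\lambda\ge200$,}
\begin{equation}\label{C}
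\frac{V_q(R)}{k^{(q)}aR}\le1-\frac1{6\lambda^4}.
\end{equation}

Formal series for these tensions are well known \cite{KPS,DPRV}, but they come without remainder bounds. The rigorous result closest to A is the perturbation theorem for quantum lattice systems stated in \cite[Theorem 1]{Y}. It locates the spectrum with a relative error proportional to the norm of the local perturbation divided by the unperturbed gap. For (\ref{H}) this ratio is of order $N^2/\lambda^2$. That theorem therefore needs $\lambda\gg N$, which is opposite to the regime of \cite{I}.

For the Euclidean lattice theory, the area laws of \cite{OS,CNS1} also need $\lambda$ to grow with $N$. At fixed large $\lambda$, Shen, Zhu and Zhu \cite{SZZ} proved exponential clustering, and Cao, Nissim and Sheffield \cite{CNS2} proved an area law. The rates obtained there decay with $N$. Area-law upper bounds are also known in the limit $N=\infty$ \cite{Ch,Le}. These Euclidean results use a different regularization, and they bound the tension from one side. We know of no earlier proof that determines the tension or the mass gap with a small relative error uniformly in $N$.

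\section{The equation for the logarithm of the vacuum}

Integration by parts gives
\begin{equation}\label{gs}
(\psi_0f,\hat H\psi_0f)=\frac{e^2}{2a}\int|\nabla f|^2\,\psi_0^2\,dU ,
\end{equation}
so the spectrum is determined by the measure $\psi_0^2\,dU$. It is known that a suitable bound on the Hessian of $\ln\psi_0$ would give a mass gap; see \cite{Mo,Na}. We obtain such a bound by the maximum principle, a tool applied to other Schr\"odinger operators in \cite{SWYY,Sj}.

Let $\tau_\alpha$ be an orthonormal basis of the Lie algebra, so that $\sum_\alpha\tau_\alpha^2=-C_F$ and $\sum_\alpha(\ad\tau_\alpha)^2=-N$. Let $D_l^X$ and $\bar D_l^X$ be the derivatives along $U_l\to\E^{sX}U_l$ and $U_l\to U_l\E^{sX}$. At a given point, $\bar D_l^X=D_l^{X'}$ with $X'=U_lXU_l^{-1}$. Derivatives on different links commute, every $\bar D$ commutes with every $D$, and
\begin{equation}\label{comm}
[D_l^X,D_l^Y]=-D_l^{[X,Y]} .
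\end{equation}
We put $\nabla_lf=\sum_\alpha\tau_\alpha D_l^{\tau_\alpha}f$. Both $\Delta_lf$ and $\nabla_lf\cdot\nabla_lf'$ keep their form when $D$ is replaced by $\bar D$. For a smooth real function $f$ define the symmetric nonnegative matrix
\begin{equation}\label{h}
h_{lm}[f]=\max_{U,\ |X|=|Y|=1}D_l^XD_m^Yf(U).
\end{equation}
Thus $|\nabla_lD_m^Yf|\le h_{lm}[f]\,|Y|$.

The curvature of the group produces a damping of order $N$. Namely, \emph{if $\phi=D_l^Xf$ is maximal with respect to $U_l$ and the unit vector $X$, then at that point}
\begin{equation}\label{damp}
\Delta_l\phi\le-\frac N4\,\phi .
\end{equation}
To see this, move along the curve $(\E^{s\tau_\alpha}U_l,\ \E^{(s/2)\ad\tau_\alpha}X)$. The second derivative of $\phi$ at $s=0$ is nonpositive, and summation over $\alpha$ gives
$$
\Delta_l\phi+\sum_\alpha D_l^{\tau_\alpha}D_l^{[\tau_\alpha,X]}f+\frac14\sum_\alpha D_l^{[\tau_\alpha,[\tau_\alpha,X]]}f\le0 .
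$$
The last term is $-N\phi/4$. The tensor $\sum_\alpha\tau_\alpha\otimes[\tau_\alpha,X]$ is antisymmetric, so the product in the middle term may be replaced by half the commutator. By (\ref{comm}) that term is $N\phi/2$. This proves (\ref{damp}).

Now let $A$ be a set of links, and let $u$ be a smooth real solution of
\begin{equation}\label{HJ}
\partial_tu=\sum_{n\in A}\bigl(\Delta_nu+|\nabla_nu|^2\bigr)+J
\end{equation}
with a time-independent source $J$. For $l\ne m$ the function $\phi=D_l^XD_m^Yu$ obeys
$$
\partial_t\phi=\sum_{n\in A}\bigl(\Delta_n\phi+2\nabla_nu\cdot\nabla_n\phi+2\nabla_nD_l^Xu\cdot\nabla_nD_m^Yu\bigr)+D_l^XD_m^YJ .
$$
The quantity $h_{lm}=h_{lm}[u(t)]$ is locally Lipschitz in $t$. Wherever its derivative exists, it equals $\partial_t\phi$ at a maximizing point $(U,X,Y)$. At such a point $\nabla_n\phi=0$ and $\Delta_n\phi\le0$ for all $n$, and (\ref{damp}) applies to both $l$ and $m$. Hence, for $l\ne m$ and almost every $t$,
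\begin{equation}\label{off}
\dot h_{lm}\le-\frac N4\bigl(1_A(l)+1_A(m)\bigr)h_{lm}+2\sum_{n\in A}h_{nl}h_{nm}+h_{lm}[J],
\end{equation}
where $1_A$ is the indicator of $A$.

\section{The Gauss constraint}

The system (\ref{off}) is not closed, because its right-hand side contains the diagonal elements. Gauge invariance closes it: \emph{for every gauge-invariant $f$,}
\begin{equation}\label{gauss}
h_{ll}[f]\le\frac12\sum_{m\ne l}h_{lm}[f].
\end{equation}
Indeed, at each site $x$,
$$
\sum_{m\ {\rm leaving}\ x}D_m^Yf=\sum_{m\ {\rm entering}\ x}\bar D_m^Yf .
$$
Apply $D_l^X$, with $x$ an end of $l$ and $|X|=|Y|=1$. A link $m\ne l$ contributes at most $h_{lm}$ in absolute value. The link $l$ contributes $D_l^XD_l^Yf$ if it leaves $x$. If it enters $x$, it contributes $\bar D_l^YD_l^Xf=D_l^{Y'}D_l^Xf$, where $Y'=U_lYU_l^{-1}$. In both cases the maximum of this term is $h_{ll}$. So $h_{ll}$ is at most the sum of $h_{lm}$ over the other links at $x$. No other link meets both ends of $l$, and adding the two inequalities gives (\ref{gauss}).

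Let $h^A_{lm}=h_{lm}$ if at least one of $l,m$ belongs to $A$, and $h^A_{lm}=0$ otherwise. Define
$$
r_A[f]=\frac32\max_l\sum_{m\ne l}h^A_{lm}[f],
$$
and write $r[f]$ when $A$ contains all links. For gauge-invariant $f$, (\ref{gauss}) shows that the full row sums satisfy
\begin{equation}\label{row}
\sum_mh^A_{lm}[f]\le r_A[f]\le r[f].
\end{equation}
Sum (\ref{off}) over those $m\ne l$ for which $l$ or $m$ lies in $A$, with $l$ a maximizing row. By (\ref{row}) the quadratic term is at most $2r_A^2$. For a gauge-invariant solution of (\ref{HJ}) we obtain the Riccati inequality
\begin{equation}\label{ric}
\dot r_A\le-\nu r_A+3r_A^2+r_A[J],\qquad
\nu=\begin{cases}N/2,&A=\text{all links},\\ N/4,&\text{otherwise}.\end{cases}
\end{equation}

A unit vector $X$ has $\tr X^\dagger X=1/2$. The Cauchy--Schwarz inequality for traces then gives, for links $l,m$ of a plaquette $p$,
\begin{equation}\label{wp}
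|\nabla_lw_p|\le\omega\equiv\sqrt{N/2},\qquad h_{lm}[w_p]\le\frac12 .
\end{equation}
A link lies in at most four plaquettes, each having three other links. Therefore
$$
r[W]\le\frac32\cdot12\cdot\frac12\cdot\frac{4N^2}{\lambda^2}=\frac{36N^2}{\lambda^2}.
$$

Apply (\ref{ric}) to $u(t)=\ln\bigl(\E^{t(\Delta+W)}1\bigr)$, which solves (\ref{HJ}) with all links in $A$, $J=W$ and $u(0)=0$. For $\lambda^2>1728$ put
\begin{equation}\label{eps}
\epsilon=\frac12\Bigl(1-\sqrt{1-1728/\lambda^2}\Bigr),\qquad\epsilon(1-\epsilon)=\frac{432}{\lambda^2}.
\end{equation}
The expression $-Nr/2+3r^2+36N^2/\lambda^2$ vanishes at $r=N\epsilon/6$. By comparison with this constant solution, $r[u(t)]\le N\epsilon/6$ for all $t$. As $t\to\infty$, the normalized function $\E^{u(t)}$ tends to $\psi_0$ with all its derivatives. Consequently
\begin{equation}\label{vac}
r[\ln\psi_0]\le N\epsilon/6 .
\end{equation}
This estimate holds for all field configurations and does not contain the volume.

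\section{Reduction to two-dimensional fields}

We now construct a change of variables that carries $\psi_0^2\,dU$ into $dU$. The construction is the heat-flow map of Kim and Milman \cite{KM}, and the use of such maps to compare eigenvalues is due to E.~Milman \cite{Mi}. Trivializing flows for lattice gauge fields were studied by L\"uscher \cite{Lu}. The Lipschitz estimates on manifolds in \cite{FMS} depend on the full gradient of the logarithm of the density, which here grows with $N$ and with the volume. We use (\ref{ric}) in their place.

Let $A$ be either the set of all links, or the set of links in the directions 2 and 3. Put
$$
\rho_t=\exp\Bigl(t\sum_{n\in A}\Delta_n\Bigr)\psi_0^2,\qquad v_t=\ln\rho_t .
$$
The limit $\rho_\infty$ is a gauge-invariant function of the links outside $A$. These links contain no closed loop and can be gauged to unity, so $\rho_\infty=1$. For fixed $N$ and box the convergence is exponential in every Sobolev norm.

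The function $v_t$ solves (\ref{HJ}) with $J=0$, and $r_A[v_0]\le N\epsilon/3$ by (\ref{vac}). Assume $N\epsilon<\nu$. Then $r_A[v_t]$ lies below the decaying solution of $\dot z=-\nu z+3z^2$ with $z(0)=N\epsilon/3$, and
\begin{equation}\label{int}
\int_0^\infty r_A[v_t]\,dt\le\int_0^{N\epsilon/3}\frac{dz}{\nu-3z}=-\frac13\ln\Bigl(1-\frac{N\epsilon}{\nu}\Bigr).
\end{equation}

Let $S_t$ be the flow of the vector field $-\nabla_Av_t$, where $\nabla_A$ is the gradient in the links of $A$. The heat equation is the continuity equation $\partial_t\rho_t={\rm div}(\rho_t\nabla_Av_t)$, so $S_t$ carries $\rho_0\,dU$ into $\rho_t\,dU$. The vector field decays exponentially with all its derivatives. Hence $S_t$ and $S_t^{-1}$ converge, and $S=\lim S_t$ is a smooth diffeomorphism that carries $\psi_0^2\,dU$ into $dU$. It commutes with gauge transformations, since these are isometries on each link and preserve $v_t$.

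For a tangent vector $\xi$ carried by the flow, with component $\xi_A$ along $A$,
$$
\frac d{dt}|\xi|^2=-2\,{\rm Hess}\,v_t(\xi,\xi_A).
$$
For a bi-invariant metric the Hessian is the symmetrized product of the derivatives $D$. By (\ref{row}) and the symmetry of $h^A$,
$$
|{\rm Hess}\,v_t(\xi,\xi_A)|\le\sum_{l,m}h^A_{lm}[v_t]\,|\xi_l||\xi_m|\le r_A[v_t]\,|\xi|^2 .
$$
Together with (\ref{int}), this bounds the singular values of $dS$. The matrix $G=dS\,dS^{T}$ satisfies
\begin{equation}\label{G}
(1-N\epsilon/\nu)^{2/3}\le G\le(1-N\epsilon/\nu)^{-2/3}.
\end{equation}

The operator $\mathcal UF=\psi_0\cdot(F\circ S)$ is unitary and preserves every sector. By (\ref{gs}),
\begin{equation}\label{form}
(\mathcal UF,\hat H\,\mathcal UF)=\frac{e^2}{2a}\int(\nabla F,G\,\nabla F)\,dU ,
\end{equation}
where $G$ is evaluated at $S^{-1}(U)$ and the components of $F$ are summed over. Take $A$ to be all links. Then $\nu=N/2$, the condition $N\epsilon<\nu$ holds whenever $\lambda^2>1728$, and the lower bound in (\ref{G}) is $(1-2\epsilon)^{2/3}=\kappa$. This proves A.

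\section{The spectrum, the tension and Wilson loops}

Number the levels of $\hat H$ and $H_{el}$ in a given sector in increasing order, with multiplicity. By (\ref{A}) and the min-max principle,
\begin{equation}\label{lev}
\kappa E_n^{el}\le\hat E_n\le\kappa^{-1}E_n^{el}\qquad\text{for all }n .
\end{equation}
In particular, the partition functions of the sector at inverse temperature $t$ obey $Z_{el}(t/\kappa)\le\hat Z(t)\le Z_{el}(\kappa t)$.

The levels of $H_{el}$ are found by assigning an irreducible representation to each link and adding the Casimir values. We use two standard facts: a nontrivial representation has Casimir value at least $C_F$, and one of $N$-ality $q$ has Casimir value at least $C_q$. Moreover,
$$
C_{q_1}+C_{q_2}\ge C_{(q_1+q_2)\bmod N},\qquad C_0=0 .
$$
For $q_1+q_2\le N$ the difference is $(N+1)q_1q_2/N$. The other case follows from $C_q=C_{N-q}$.

Consider the layer of links crossing a coordinate plane that separates a charge of $N$-ality $q$ from its conjugate. Make the gauge transformation equal to $\E^{2\pi i/N}$ on one side of the plane and to $1$ on the other. It changes only the links of the layer, and shows that their $N$-alities add up to $\pm q$ modulo $N$. Therefore, in this sector,
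\begin{equation}\label{layer}
-\sum_{l\in{\rm layer}}\Delta_l\ge C_q .
\end{equation}

For upper bounds, let $T(U)\in SU(N)$ be a smooth function with $T(U^g)=g_xT(U)g_y^{-1}$. Use the trial state $\psi_0\,\pi_q(T)$, where $\pi_q$ is the $q$-th antisymmetric representation. Its generators satisfy $\tr\pi_q(X)^\dagger\pi_q(X)=C_q|X|^2\dim\pi_q/(N^2-1)$. So (\ref{gs}) bounds the lowest level for charges at $x$ and $y$ by
\begin{equation}\label{trial}
V_q(x,y)\le k^{(q)}a\,\frac{\langle\|dT\|^2\rangle}{N^2-1}.
\end{equation}
Here $\|dT\|$ is the Hilbert--Schmidt norm of the differential, and the brackets denote the average with $\psi_0^2\,dU$. If $T$ is a product of factors depending on disjoint sets of links, $\|dT\|^2$ is the sum of their contributions. A single link contributes $N^2-1$.

Let $|x-y|$ be the number of links in a shortest lattice path. It is also the number of separating layers. Taking for $T$ the Wilson line along this path, and combining (\ref{A}) with (\ref{layer}), we get linear confinement for all $\lambda>24\sqrt3$:
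\begin{equation}\label{conf}
\kappa\,k^{(q)}a|x-y|\le V_q(x,y)\le k^{(q)}a|x-y| .
\end{equation}

To prove the lower bound in B, place the charges along the direction 1, and let $A$ consist of the links in the directions 2 and 3. Now $\nu=N/4$, the condition $N\epsilon<\nu$ means $\lambda>48$, and (\ref{G}) reads $K\le G\le K^{-1}$. It follows that $G+G^{-1}\le K+K^{-1}$.

Let $P$ project tangent vectors onto the links in the direction 1. The flow does not move these links, so $P\,dS=P$ and $PGP=P$. Hence $PG^{-1}P\le\eta^{-1}P$. By the Cauchy--Schwarz inequality,
$$
|P\xi|^4=(\xi,P\xi)^2\le(\xi,G\xi)\,(P\xi,G^{-1}P\xi)\le\eta^{-1}(\xi,G\xi)\,|P\xi|^2 .
$$
Thus $G\ge\eta P$. Insert this in (\ref{form}) and apply (\ref{layer}) to the $R$ layers between the charges. The result is $V_q(R)\ge\eta\,k^{(q)}aR$, which together with (\ref{conf}) proves B.

The correlators of \cite{I} are built from the Wilson loop $C(\Gamma)=\tr U_\Gamma$. Let $\Gamma$ consist of a quark and an antiquark world line, running forward in Euclidean time and closed by spatial paths $\gamma$ and $\gamma'$. If the pair stays at the sites $x_j,y_j$ for a time $t_j$, then
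$$
\langle C(\Gamma)\rangle=\bigl(U_{\gamma'}\psi_0,\ \E^{-t_n\hat H}M_n\cdots M_1\E^{-t_0\hat H}\,U_\gamma\psi_0\bigr).
$$
Each $M_j$ moves one charge by multiplying the state by a link matrix, and is an isometry between sectors. The two end states have squared norm $N$. So (\ref{conf}) gives
\begin{equation}\label{area}
\frac1N|\langle C(\Gamma)\rangle|\le\E^{-\kappa k_0\mathcal A},\qquad\mathcal A=a\sum_jt_j|x_j-y_j| .
\end{equation}
For a time-like rectangle along an axis, the state $U_\gamma\psi_0$ has mean energy exactly $k_0aR$. Jensen's inequality and B then give, for $\lambda>48$,
\begin{equation}\label{rect}
\E^{-k_0\mathcal A}\le\frac1N\langle C(\Gamma)\rangle\le\E^{-\eta k_0\mathcal A}.
\end{equation}
There is no perimeter factor in (\ref{area}) or (\ref{rect}).

\section{The size of the four-dimensional correction}

In this section $\lambda\ge200$. Then $\epsilon<1/4$, and $\epsilon\le576/\lambda^2$ by (\ref{eps}). We first bound the plaquette average from below, and then use the bound to lower the energy of the string.

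Write $\|f\|_*=\max_{l,U}|\nabla_lf|$, and split $u=\ln\psi_0$ as
$$
u=u_1+u_2,\qquad u_1=b\sum_pw_p,\qquad b=\frac{N^2}{\lambda^2C_F}.
$$
Since $3N/8\le C_F\le N/2$, we have $2N/\lambda^2\le b\le8N/(3\lambda^2)$. Because $\Delta u_1=-W$, the Schr\"odinger equation says that $\Delta u_2+|\nabla u|^2$ is constant. Thus
$$
\Delta D_l^Xu_2=-2\sum_n\nabla_nu\cdot\nabla_nD_l^Xu .
$$
Evaluate this at the maximum of $D_l^Xu_2$. By (\ref{damp}), (\ref{row}) and (\ref{vac}), we find $\|u_2\|_*\le\frac43\epsilon\|u\|_*\le\frac13\|u\|_*$. Also $\|u_1\|_*\le4b\omega$ by (\ref{wp}). Hence
\begin{equation}\label{grad}
\|u\|_*\le6b\omega,\qquad\|u_2\|_*\le8\epsilon b\omega .
\end{equation}

Fix a plaquette $p$ and a link $l$ of it, and put $f=\sum_{p'\ni l}\nabla_lw_p\cdot\nabla_lw_{p'}$. Integrating by parts on this link and using (\ref{grad}), we have
\begin{equation}\label{ibp}
C_F\langle w_p\rangle=2\langle\nabla_lw_p\cdot\nabla_lu\rangle\ge2b\bigl(\langle f\rangle-4\epsilon N\bigr).
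\end{equation}
Different plaquettes are orthogonal in the Haar measure, so
$$
\int f\,dU=C_F\int w_p^2\,dU\ge C_F/2 .
$$
To compare the two averages of $f$, use the flow of Section 4 with all links in $A$. The function $\phi=D_m^Xv_t$ obeys $\partial_t\phi=\Delta\phi+2\nabla v_t\cdot\nabla\phi$, so (\ref{damp}) gives $\|v_t\|_*\le2\|u\|_*\E^{-Nt/4}$. From (\ref{wp}), $\sum_m|\nabla_mf|\le16\omega$. Therefore
$$
\Bigl|\langle f\rangle-\int f\,dU\Bigr|=|\langle f-f\circ S\rangle|\le16\omega\cdot\frac{8\|u\|_*}{N}\le384\,b\le\frac{1024N}{\lambda^2}.
$$
Inserting this in (\ref{ibp}), we obtain
\begin{equation}\label{plaq}
\langle w_p\rangle\ge b\Bigl(1-\frac{6656N}{C_F\lambda^2}\Bigr)\ge b\Bigl(1-\frac{17750}{\lambda^2}\Bigr)\ge\frac N{\lambda^2}.
\end{equation}

Now attach to each link $l$ of the straight string one plaquette $p$, alternately in the planes $(1,2)$ and $(1,3)$. These plaquettes have no links in common. In the Wilson line replace $U_l$ by a smeared link of the type used in \cite{MP},
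$$
T_l=\E^{sY}U_l,\qquad Y=\nabla_lw_p,\qquad s>0 .
$$
It transforms in the same way as $U_l$. For the four links $m$ of $p$,
$$
\E^{-sY}(D_m^XT_l)U_l^{-1}=\delta_{ml}X+s\int_0^1\E^{-s\sigma\ad Y}(D_m^XY)\,d\sigma .
$$
By (\ref{wp}), $|D_m^XY|\le|X|/2$. By (\ref{comm}), $Y\cdot[X,X']=-[D_l^X,D_l^{X'}]w_p$, so $\ad Y$ has operator norm at most $1$. The rotation $\E^{-s\sigma\ad Y}$ therefore differs from the identity by at most $s\sigma$. Finally, $\sum_\alpha\tau_\alpha\cdot D_l^{\tau_\alpha}Y=\Delta_lw_p=-C_Fw_p$. Squaring and summing over $m$ and $X=\tau_\alpha$, we get
$$
\frac{\|dT_l\|^2}{N^2-1}\le1-\frac{s\,w_p}N+\frac{s^2}2+s^2 .
$$
Take $s=1/(3\lambda^2)$. By (\ref{plaq}) the average of the right-hand side is at most $1-1/(6\lambda^4)$. Formula (\ref{trial}) with $T=\prod_lT_l$ proves C.

Let $k$ be any limit point of $V_1(R)/(aR)$ as the box and $R$ grow. By B, $a^2=e^2C_F(1+O(\lambda^{-4}))/(2k)$. At fixed $k$ this is the integrated form of the law $\beta(e)=-e$ of \cite{I}, now with an error uniform in $N$. By C, the equality $k=k_0$ is not exact, even in the limit $N\to\infty$.

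\section{Flux sectors, $\theta$-vacua and the mass gap}

In \cite{I} the backgrounds are labelled by an integer $Q$, after an assumed breaking of $SU(N)$ to $U(1)$. A dilute instanton gas then gives an energy per unit length of the form ${\rm const}\cdot\cos\theta$. If no breaking is assumed, the flux through the sheet is defined only modulo $N$, and the $\theta$-vacua are the discrete ones of Witten \cite{W}. These are the ones we treat.

Let $Z$ multiply all links of one layer between the charges by $\E^{2\pi i/N}$. The operator $Z^Q$ inserts $Q$ units of center flux through the sheet. As in the derivation of (\ref{layer}), the sector with charges of $N$-ality $q$ has $Z=\E^{i\theta}$, with $\theta=2\pi q/N$. Let $\mathcal E(\theta)=V_q(R)/(aR)$ be its energy per unit length. Statement B becomes
\begin{equation}\label{theta}
\eta\,\frac{\lambda(N+1)}{16\pi^2a^2}\,\theta(2\pi-\theta)\le\mathcal E(\theta)\le\frac{\lambda(N+1)}{16\pi^2a^2}\,\theta(2\pi-\theta).
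\end{equation}
So the parabola of the two-dimensional theory survives in four dimensions, with a relative error $O(\lambda^{-4})$ at all allowed angles. For $\lambda\ge100$ the error is below two percent. A law proportional to $1-\cos\theta$ would give $\mathcal E(\pi)/\mathcal E(\pi/2)=2$. For $N$ divisible by four, (\ref{theta}) bounds this ratio by $4/(3\eta)$, and so excludes that law for these vacua once $\eta>2/3$.

The $\theta$-vacuum was introduced in \cite{I} to raise the lowest string level, which was tachyonic. In the full lattice theory the lowest levels can be located directly. Open strings are covered by (\ref{conf}). Closed strings belong to the sector without charges. There gauge invariance forbids a site at which exactly one link carries a nontrivial representation. Every excited state of $H_{el}$ thus contains a closed loop of at least four excited links. The first excited level is $4k_0a$, attained by $\tr U_p$. By (\ref{lev}) the mass gap $m_{\rm gap}$ satisfies
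\begin{equation}\label{gap}
\kappa\le\frac{m_{\rm gap}\,a}{\lambda(1-N^{-2})}\le\kappa^{-1}
\end{equation}
in every volume and for every $N$. No level approaches the vacuum as $N$ or the volume grows, and no angle has to be adjusted for this.

\section{Conclusion}

At strong 't Hooft coupling the two-dimensional fields determine the whole excitation spectrum of the four-dimensional lattice theory up to a relative error $O(\lambda^{-2})$. They determine the on-axis string tensions, and with them the energies of the $\theta$-vacua, up to a relative error of exact order $\lambda^{-4}$. All constants are independent of $N$ and of the volume, so the regime $N\gg Ne^2\gg1$ is covered. The numerical constants are not claimed to be optimal. The results hold at fixed lattice spacing, and make no statement about the continuum limit or about the dual resonance amplitudes of \cite{I}.

\end{document}
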